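\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qb{{\overline{\mathbb Q}}}
\def\Xb{{\overline X}}
\def\Yb{{\overline Y}}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\def\Sc{{\mathcal S}}
\def\W{{\mathcal W}}
\def\Cc{{\mathcal C}}
\def\CH{{\mathrm{CH}}}
\def\cl{{\mathrm{cl}}}
\def\reg{{\mathrm{reg}}}
\def\tf{{\mathrm{tf}}}
\def\tors{{\mathrm{tors}}}
\def\Gal{{\mathrm{Gal}}}
\def\End{{\mathrm{End}}}
\def\Hom{{\mathrm{Hom}}}
\def\ad{{\mathrm{ad}}}
\def\Iw{{\mathrm{Iw}}}

\begin{document}
\title{Higher Chow cycles modulo $\ell$ on products of Kuga--Sato varieties}
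\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth projective varieties $X$ of dimension $p+3$ for which $\CH^{p+2}(X_\C,p)/\ell$ is infinite, for $p=1$ and all primes $\ell$, and for $p\ge2$ and any given prime $\ell\ge5$.
For $\ell\ge5$, this determines which higher Chow groups of smooth complex projective varieties can be infinite modulo $\ell$.
The proof combines a non-divisibility criterion coming from the Hodge--Tate map with the non-vanishing of $\ell$-adic regulators of Flach and Rankin--Eisenstein classes.
\end{abstract}
\maketitle

\section{Introduction}
The higher Chow groups $\CH^c(X,p)$ of a smooth complex projective variety $X$ of dimension $d$ are usually very large.
Much of their size comes from divisible subgroups, so it is natural to ask whether they become finite modulo a prime $\ell$.
By theorems of Suslin and Rost--Voevodsky, they do if $c\le p+1$ or $c\ge d$.
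For $p=0$, finiteness can fail in all the remaining cases.
The first examples are due to Schoen \cite{Sch02}, who used a theorem of Bloch and Esnault \cite{BE}.
After the work of Rosenschon and Srinivas \cite{RS}, Totaro \cite{Tot} gave examples for all primes, and Scavia \cite{Sca} gave examples over $\Qb$ for all $\ell>5$.

For $p\ge1$, Alexandrou and Zhou \cite{AZ} found examples in the range $p+3\le c\le d-1$.
Their cycles are torsion.
Such cycles cannot work for $c=p+2$, because the $\ell$-torsion of $\CH^{p+2}(X,p)$ is finite.
They prove an analogue of Totaro's theorem for morphic cohomology, and point out in \cite[\S1]{AZ} that the corresponding statement for higher Chow groups is open: is there a variety of dimension $p+3$ such that $\CH^{p+2}(X,p)/\ell$ is infinite for all primes $\ell$?
We know of no earlier example even for one prime.

In this paper, we treat this boundary case.
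We write $A_\tf$ for the quotient of an abelian group $A$ by its torsion subgroup.

\begin{thm}\label{mainintro}
\begin{enumerate}
\item There is a smooth projective fourfold $X$ over $\Qb$ such that $\CH^3(X_\C,1)_\tf/\ell$ is infinite for every prime $\ell$.
\item Let $p\ge2$, let $\Sigma$ be a finite set of primes $\ge5$, and let $\delta>0$.
There is a smooth projective variety $X$ over $\Qb$ of dimension $p+3$ such that $\CH^{p+2}(X_\C,p)_\tf/\ell$ is infinite for all $\ell\in\Sigma$, and for all $\ell$ in a set of primes of density greater than $1-\delta$.
\end{enumerate}
\end{thm}

Part (1) answers the question for $p=1$ as it was posed.
For $p\ge2$ we answer it for each prime $\ell\ge5$, but we do not treat $\ell=2,3$, and we do not obtain one variety which works for all primes.
This is enough to complete the list of possible cases for $\ell\ge5$.

\begin{cor}\label{corintro}
Let $p\ge1$ and let $\ell$ be a prime, with $\ell\ge5$ if $p\ge2$.
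\begin{enumerate}
\item There is a smooth complex projective $d$-fold $X$ with $\CH^c(X,p)/\ell$ infinite if and only if $p+2\le c\le d-1$.
\item There is a smooth complex projective $d$-fold $X$ with $K_p(X)/\ell$ infinite if and only if $d\ge p+3$.
\end{enumerate}
In both cases $X$ can be defined over $\Qb$, and the group remains infinite modulo $\ell$ after its torsion is divided out.
\end{cor}

Our varieties are products of a Kuga--Sato variety of dimension $p+1$ and an elliptic modular surface.
The proof has two parts.

The first part is a criterion for non-divisibility (Theorem \ref{criterion}).
It says that cycles stay independent modulo a power of $\ell$ over $\C$ if their $\ell$-adic regulators are independent in a Galois representation which has the top Hodge--Tate weight.
The idea of playing Galois descent against coniveau is that of \cite{BE}, \cite{Sch02} and \cite{Tot}.
The coniveau bound of \cite{BE} needs ordinary reduction, and the variant of Farb, Kisin and Wolfson \cite{FKW} needs good reduction and large $\ell$.
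We need a bound only up to a fixed power of $\ell$.
We deduce it from Scholze's description of the Hodge--Tate map, with no condition on $\ell$ or on the reduction.

The second part produces infinitely many independent regulators on one variety.
For $p=1$ we use the cycles of Flach \cite{Fla} and Mildenhall \cite{Mil}, in the higher weight form studied by Weston \cite{Wes}.
They are distinguished by their degenerations at infinitely many primes.
For $p\ge2$ this is impossible: for weight reasons the regulators are unramified at all good primes, and so they span a finite-dimensional space over each number field.
We therefore let the field grow in the cyclotomic tower.
We use the Rankin--Eisenstein classes of Beilinson and Scholl, their interpolation in \cite{LLZ}, \cite{KLZ} and \cite{LZ}, and the explicit reciprocity law of Kings, Loeffler and Zerbes \cite{KLZ}.

The paper is organized as follows.
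Section 2 fixes the notation for regulators and Kuga--Sato varieties.
Section 3 proves the criterion.
Section 4 extends cycles from open Kuga--Sato varieties to their compactifications.
Section 5 states the main theorem and reduces it to a statement on regulators, which is proved for $p=1$ in Section 6 and for $p\ge2$ in Section 7.

\subsection*{Conventions}
Throughout, $p\ge1$ is an integer and $\ell$ is a prime.
Except in Lemma \ref{finite} and in the proof of Corollary \ref{corintro}, we put
\[
c=p+2,\qquad w=p+3.
\]
We fix embeddings $\Qb\subset\C$ and $\Qb\subset\C_\ell$.
The letter $E$ denotes a sufficiently large finite extension of $\Q_\ell$ in $\C_\ell$.
For a scheme $X$ over $\Q$ we put $\Xb=X_\Qb$; it may be disconnected.
\'Etale and Galois cohomology are continuous in the sense of \cite{Jan}.
A vector in $\Z^m$ or $\Z_\ell^m$ is \emph{primitive} if it is not divisible by $\ell$.

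\section{Preliminaries}
\subsection{Higher Chow groups}
For $X$ smooth over a field, we identify higher Chow groups with motivic cohomology.
Thus
\[
\CH^c(X,p)=H_M^{w+1}(X,\Z(c)).
\]
In characteristic zero there are cycle maps to \'etale cohomology with coefficients $\Z_\ell(c)$ and $\Z/\ell^r(c)$, and they commute with the Bockstein maps \cite{GL}.
The motivic cohomology of a field in weight $c$ vanishes in degrees greater than $c$.
Since $w=c+1$, we obtain:
\begin{equation}\label{generic}
\text{every class in $H_M^{w}(X,\Z/\ell^r(c))$ vanishes on a dense open subset of $X$.}
\end{equation}
The following finiteness statement is a consequence of the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky.
A proof is given in \cite[\S2]{AZ}.

\begin{lem}\label{finite}
Let $X$ be a smooth complex variety of dimension $d$.
If $c\le p+1$ or $c\ge d$, then $\CH^c(X,p;\Z/\ell)$ is finite, and so is its subgroup $\CH^c(X,p)/\ell$.
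\end{lem}

\subsection{The regulator map}\label{regsec}
\begin{defn}
An $E$-linear representation $V$ of $G_\Q$ is \emph{admissible} if it is irreducible, pure of weight $w$, and $V\otimes_{\Q_\ell}\C_\ell$ contains $\C_\ell(-w)$ as a semilinear representation of $G_{\Q_\ell}$.
\end{defn}

Let $X$ be smooth and projective over $\Q$, of pure dimension $w$.
Let $V$ be admissible, and let
\[
\pi:H^w(\Xb,\Q_\ell)\longrightarrow V
\]
be a $G_\Q$-equivariant $\Q_\ell$-linear map.
Choose a $G_\Q$-stable lattice $T\subset V$ containing the image of $H^w(\Xb,\Z_\ell)$.
Choose $a\ge0$ such that $\ell^a$ kills the torsion of $H^{w+1}(\Xb,\Z_\ell)$.

Let $K$ be a number field.
Since $w+1\ne2c$, the group $H^{w+1}(\Xb,\Z_\ell(c))^{G_K}$ is torsion by weights.
So for $\xi\in\CH^c(X_K,p)$, the class $\ell^a\cl(\xi)\in H^{w+1}(X_K,\Z_\ell(c))$ vanishes on $\Xb$.
By the Hochschild--Serre spectral sequence it defines an element of $H^1(K,H^w(\Xb,\Z_\ell(c)))$.
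Applying $\pi$, we get a homomorphism
\[
\rho_K:\CH^c(X_K,p)\longrightarrow H^1(K,T(c)).
\]
It commutes with field extension and with the Galois action.
The \emph{regulator map} is
\[
\reg_\pi=\ell^{-a}\rho_K:\CH^c(X_K,p)_\Q\longrightarrow H^1(K,V(c)).
\]
Since $w\neq2c$, we have $T(c)^{G_L}=0$ for every number field $L$.
By inflation and restriction,
\begin{equation}\label{infres}
H^1(K,T(c))\xrightarrow{\ \sim\ }H^1(L,T(c))^{\Gal(L/K)}
\end{equation}
for every finite Galois extension $L/K$.

\subsection{Kuga--Sato varieties}\label{KS}
Let $N\ge3$.
Let $Y=Y(N)$ be the modular curve of full level $N$ over $\Q$, and let $\E\to Y$ be the universal elliptic curve.
For $k\ge1$, let $\E^k$ be its $k$-th fibre power, and let $W_k$ be Deligne's smooth compactification of $\E^k$ \cite{Del}.
The group $\mathrm{GL}_2(\Z/N)$ acts on $W_k$ and permutes the geometric components transitively.

Let $\Sc_k$ be the $k$-th symmetric power of the first relative $\Q_\ell$-cohomology of $\E\to Y$.
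Let $\varepsilon$ be Scholl's projector \cite[\S1.1]{Sch90}.
The $\varepsilon$-part of the cohomology of $\E^k_\Qb$ lies in degree $k+1$, where it equals
\[
H_k^\circ=H^1(\Yb,\Sc_k).
\]
The $\varepsilon$-part of the cohomology of $W_{k,\Qb}$ is identified, by restriction, with the parabolic cohomology $H_k\subset H_k^\circ$ \cite[Theorem 1.2.1]{Sch90}.
The space $H_k$ is pure of weight $k+1$, and the Eisenstein quotient $H_k^\circ/H_k$ is pure of weight $2k+2$.

We put
\[
U_N=\E^p\times\E,\qquad X_N=W_p\times W_1 .
\]
Both have dimension $w$.
The $(\varepsilon\times\varepsilon)$-part of $H^{w+1}(U_{N,K},\Q_\ell(c))$ is $H^1(K,H_p^\circ\otimes H_1^\circ(c))$.
Hence an equivariant map $\pi^\circ:H_p^\circ\otimes H_1^\circ\to V$ gives a regulator
\[
\reg_{\pi^\circ}:\CH^c(U_{N,K},p)_\Q\longrightarrow H^1(K,V(c)).
\]
The same definition applies to the universal curve over $Y_1(N)$ for $N\ge4$, with the translations omitted from $\varepsilon$.

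\section{Non-divisibility of cycles}
In this section, $X$, $V$, $\pi$ and $T$ are as in Section \ref{regsec}.

\subsection{A bound for the coniveau}
For $r\ge1$, let $N_r$ be the set of $x\in H^w(\Xb,\Z_\ell)$ whose image in $H^w(\Xb,\Z/\ell^r)$ vanishes on some dense open subset of $\Xb$.
This set is stable under $G_\Q$.

We regard $X_{\C_\ell}$ as an adic space, and write $\hat\O$ for the completed structure sheaf on its pro-\'etale site.
By \cite{Sz1} and \cite[\S3]{Sz2}, we have $H^w(\Xb,\Q_\ell)\otimes\C_\ell=H^w(X_{\C_\ell},\hat\O)$, and the $j$-th direct image of $\hat\O$ on the \'etale site is $\Omega^j(-j)$.
The Leray spectral sequence gives a $G_{\Q_\ell}$-equivariant edge map
\[
\theta:H^w(\Xb,\Q_\ell)\otimes\C_\ell\longrightarrow H^0(X_{\C_\ell},\Omega^w)(-w).
\]
As a semilinear representation, $\ker\theta$ is a successive extension of representations $\C_\ell(-j)$ with $j<w$.

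\begin{lem}\label{seminorm}
There is a seminorm $|\cdot|_\theta$ on $H^w(\Xb,\Q_\ell)$ with the following properties.
\begin{enumerate}
\item $|x|_\theta=0$ if and only if $\theta(x)=0$.
\item $|x|_\theta\le|\ell|^{r-1}$ for every $x\in N_r$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct a seminorm for each component of $X_{\C_\ell}$ and take the maximum.
A component contains a closed polydisc as an open subspace.
Hence it contains an open affinoid $D=\mathrm{Spa}(R,R^+)$ with $R^+=\O_{\C_\ell}\langle t_1^{\pm1},\dots,t_w^{\pm1}\rangle$.
For $h\in R^+$ of Gauss norm $1$, let
\[
D_h=\{|h|=1\}=\mathrm{Spa}(R_h,R_h^+),\qquad R_h^+=R^+\langle1/h\rangle .
\]
The map $R\to R_h$ preserves the supremum norm, and $R_h^+$ is the unit ball of $R_h$.

Adjoining all $\ell$-power roots of the $t_i$ gives an affinoid perfectoid cover of $D_h$ with group $\Delta\simeq\Z_\ell^w$.
Its ring of integral elements is
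\[
R_{h,\infty}^+=\widehat{\bigoplus}_{\nu}\,R_h^+\,t^\nu,\qquad \nu\in(\Z[1/\ell]\cap[0,1))^w .
\]
By almost purity, the kernel and the cokernel of $H^w(\Delta,R_{h,\infty}^+)\to H^w(D_h,\hat\O^+)$ are killed by the maximal ideal of $\O_{\C_\ell}$; see \cite[\S\S4--5]{Sz1}.
The source is the module of $\Delta$-coinvariants.
The term $\nu=0$ contributes $R_h^+$ to it, and the other terms contribute a module killed by $\zeta_\ell-1$, where $\zeta_\ell$ is a primitive $\ell$-th root of unity.
We obtain isomorphisms
\[
H^w(D_h,\hat\O)\simeq R_h
\]
which are compatible with restriction from $D=D_1$.
Under them, the image of $H^w(D_h,\hat\O^+)$ lies in $\ell^{-1}R_h^+$.

Define $|x|_\theta$ as the norm of the image of $x$ in $H^w(D,\hat\O)\simeq R$.
Since $D$ is affinoid, $H^w(D,\hat\O)$ is also equal to $H^0(D,\Omega^w)(-w)$, and the image of $x$ is $\theta(x)|_D$.
A form on a connected component vanishes if it vanishes on $D$.
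This proves (1).

Let $x\in N_r$, and let $U$ be a dense open subset on which $x$ vanishes modulo $\ell^r$.
The complement of $U$ in $D$ lies in the zero locus of some non-zero $h\in R$, which we scale to have norm $1$.
Then $D_h\subset U$.
So $x|_{D_h}=\ell^ry$ for some $y\in H^w(D_h,\hat\Z_\ell)$.
The image of $y$ in $R_h$ lies in $\ell^{-1}R_h^+$, which proves (2).
\end{proof}

\begin{prop}\label{coniveau}
There is an integer $e\ge0$ such that $\ell^e\pi(N_r)\subset\ell^rT$ for all $r\ge1$.
\end{prop}
\begin{proof}
Put $\|x\|=\sup_{\sigma\in G_\Q}|\sigma x|_\theta$.
This is finite, because $G_\Q$ preserves a lattice.
So $\|\cdot\|$ is a seminorm, and its kernel $Z$ is a $G_\Q$-stable subspace with $Z\otimes\C_\ell\subset\ker\theta$.

Suppose that $\pi(Z)\ne0$.
Then $Z\otimes_{\Q_\ell}E\to V$ is surjective, since $V$ is irreducible.
Hence $\C_\ell(-w)$ is a subquotient of a sum of copies of $\ker\theta$.
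This is impossible, because the representations $\C_\ell(-j)$ are pairwise non-isomorphic by Tate's theorem.
So $\pi(Z)=0$.

Thus $\pi$ factors through the finite-dimensional normed space $H^w(\Xb,\Q_\ell)/Z$, and is bounded for $\|\cdot\|$.
Since $N_r$ is $G_\Q$-stable, Lemma \ref{seminorm} gives $\|x\|\le|\ell|^{r-1}$ on $N_r$.
The proposition follows.
\end{proof}

\subsection{Torsion cycles}
The point of the next lemma is that $e$ does not depend on the field.

\begin{lem}\label{torsion}
For every number field $L$ and every torsion element $t\in\CH^c(X_L,p)$, we have $\ell^e\rho_L(t)=0$.
\end{lem}
\begin{proof}
The target of $\rho_L$ is a $\Z_\ell$-module, so we may assume $\ell^rt=0$ for some $r$.
Then $t$ is the Bockstein of some $u\in H_M^w(X_L,\Z/\ell^r(c))$.

Let $\Cc=R\Gamma(\Xb,\Z_\ell(c))$, with its continuous $G_L$-action, and let $\Cc'=\tau_{\le w}\Cc$.
The kernel of $H^{w+1}(G_L,\Cc)\to H^{w+1}(\Cc)$ is $H^{w+1}(G_L,\Cc')$.
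The map from this kernel to $H^1(L,T(c))$ used in the definition of $\rho_L$ is induced by
\begin{equation}\label{trunc}
\Cc'\longrightarrow H^w(\Cc)[-w]\xrightarrow{\ \pi\ }T(c)[-w].
\end{equation}
Put $v=\ell^a\cl(u)\in H^w(G_L,\Cc/\ell^r)$, where the quotient is derived.
Its Bockstein is $\ell^a\cl(t)$.
The image of $\cl(u)$ in $H^w(G_L,(\tau_{>w}\Cc)/\ell^r)\subset H^{w+1}(\Cc)[\ell^r]$ is killed by $\ell^a$.
So $v$ lifts to $v'\in H^w(G_L,\Cc'/\ell^r)$.

Choose $x\in H^w(\Cc)$ representing the image of $v'$ in $H^w(\Cc'/\ell^r)=H^w(\Cc)/\ell^r$.
The reduction of $x$ is $v|_\Xb$.
Hence $x\in N_r(c)$ by \eqref{generic}.
The map \eqref{trunc} commutes with the Bockstein maps, so up to sign $\rho_L(t)$ is the image of $\pi(x)\bmod\ell^r$ under
\[
H^0(L,T(c)/\ell^r)\longrightarrow H^1(L,T(c)).
\]
By Proposition \ref{coniveau}, $\ell^e$ kills $\pi(x)\bmod\ell^r$.
\end{proof}

\subsection{The criterion}
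\begin{thm}\label{criterion}
Let $K$ be a number field.
Suppose that the regulators of $\xi_1,\dots,\xi_m\in\CH^c(X_K,p)$ are linearly independent over $\Q_\ell$.
Let $A$ be $\CH^c(\Xb,p)$ or $\CH^c(X_\C,p)$.
Then there is $r\ge1$ such that
\[
\textstyle\sum_ib_i\xi_i\notin\ell^rA+A_\tors\quad\text{for every primitive }(b_i)\in\Z^m .
\]
\end{thm}
\begin{proof}
A relation over $\C$ spreads out over a smooth variety over $\Qb$, and specializes to a relation over $\Qb$.
So we may take $A=\CH^c(\Xb,p)$.

Suppose that $\xi=\sum b_i\xi_i$ lies in $\ell^rA+A_\tors$.
Over some finite Galois extension $L/K$ we can write $\xi_L=\ell^r\eta+t$ with $\eta,t\in\CH^c(X_L,p)$ and $t$ torsion.
For $\sigma\in\Gal(L/K)$ we have $\ell^r(\sigma\eta-\eta)=t-\sigma t$, so $\sigma\eta-\eta$ is torsion.
By Lemma \ref{torsion}, $\ell^e\rho_L(\eta)$ is invariant under $\Gal(L/K)$.
By \eqref{infres} it is the restriction of some $y\in H^1(K,T(c))$.
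Applying Lemma \ref{torsion} to $t$ and using \eqref{infres} again, we find
\[
\ell^e\rho_K(\xi)=\ell^ry .
\]

Now let $S_r$ be the set of primitive $(b_i)\in\Z_\ell^m$ such that $\ell^e\sum b_i\rho_K(\xi_i)$ vanishes in $H^1(K,T(c)/\ell^r)$.
These sets are compact and decreasing.
If the theorem fails, they are all non-empty, so they have a common point.
The groups $H^0(K,T(c)/\ell^r)$ are finite, and hence $H^1(K,T(c))=\varprojlim_rH^1(K,T(c)/\ell^r)$.
The common point is therefore a linear relation among the regulators, a contradiction.
\end{proof}

\begin{cor}\label{infinite}
Suppose that the dimension of the $E$-span of $\reg_\pi(\CH^c(X_K,p))$ is unbounded as $K$ runs over number fields.
Then $B_\tf/\ell$ is infinite if $B$ is $\CH^c(\Xb,p)$, $\CH^c(X_\C,p)$, $K_p(\Xb)$ or $K_p(X_\C)$.
\end{cor}
\begin{proof}
Let $A$ be the higher Chow group over the same field as $B$.
There is a homomorphism $\varphi:B\to A$ with torsion cokernel, namely the identity or the Chern class $c_{c,p}$.
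The latter is additive because $p\ge1$.

Suppose that $B_\tf/\ell$ has finite dimension $n$.
Choose $m>n$ cycles $\xi_i$ with independent regulators.
After replacing them by multiples, we have $\xi_i=\varphi(x_i)$ with $x_i\in B$.
For every $r$, the group $B_\tf/\ell^r$ is generated by $n$ elements.
A homomorphism $\Z^m\to\Z^n$ kills a primitive vector.
So some primitive combination of the $x_i$ lies in $\ell^rB+B_\tors$.
Applying $\varphi$, we contradict Theorem \ref{criterion}.
\end{proof}

\section{Extension of cycles}
The cycles of Sections 6 and 7 live on the open variety $U_N$.
In this section we replace them by cycles on $X_N$ with the same regulators, using the Hecke operator argument of Manin and Drinfeld.
For Rankin--Eisenstein classes, compare the extension results of Brunault and Chida \cite{BC}.

We work in Voevodsky's category of motives over $\Q$ with rational coefficients.
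Let $M_k$ and $\W_k$ be the $\varepsilon$-parts of the motives of $\E^k$ and $W_k$.
Scholl's analysis of the boundary \cite{Sch90}, in the form given by Wildeshaus \cite[Theorem 3.3]{Wil}, yields an exact triangle
\begin{equation}\label{triangle}
B_k(k+1)[k+1]\xrightarrow{\ i\ }M_k\xrightarrow{\ j\ }\W_k\longrightarrow B_k(k+1)[k+2].
\end{equation}
Here $j$ is induced by the inclusion, and $B_k$ is an Artin motive attached to the cusps.
The cohomology of the first term is $H_k^\circ/H_k$.

\begin{prop}\label{extension}
Let $V$ be admissible and let $\pi^\circ:H_p^\circ\otimes H_1^\circ\to V$ be $G_\Q$-equivariant.
Let $\pi:H^w(X_{N,\Qb},\Q_\ell)\to V$ be the composite of restriction, $\varepsilon\times\varepsilon$ and $\pi^\circ$.
Then for every number field $K$,
\[
\reg_{\pi^\circ}\bigl(\CH^c(U_{N,K},p)_\Q\bigr)\subset\reg_\pi\bigl(\CH^c(X_{N,K},p)_\Q\bigr).
\]
\end{prop}
\begin{proof}
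Fix $k\in\{p,1\}$ and a prime $q\equiv1\bmod N$.
The Hecke correspondence $T_q$ on $\E^k$ is finite, and defines an endomorphism $\tau=\varepsilon T_q\varepsilon$ of $M_k$.
It acts on $H_k^\circ/H_k$ by the scalar $\alpha=1+q^{k+1}$.
By Deligne's bound, its eigenvalues on $H_k$ have absolute value at most $2q^{(k+1)/2}<\alpha$.
Let $Q\in\Q[x]$ be its characteristic polynomial on $H_k$, and put $P_k=1-Q(\tau)/Q(\alpha)$.
Then $P_k$ acts on $H_k^\circ$ as an equivariant projector onto $H_k$.

We claim that $P_k\circ i=0$.
Since $W_k$ is smooth and projective of dimension $k+1$, duality gives
\[
\Hom\bigl(M(\mathrm{Spec}\,L)(k+1)[k+1],M(W_k)\bigr)=H_M^{k+1}(W_{k,L},\Q(0))=0
\]
for every number field $L$.
Hence $j\tau i=0$, and $\tau i=i\tau'$ for an endomorphism $\tau'$ of $B_k$.
It acts on cohomology by $\alpha$.
Realization is faithful on Artin motives, so $\tau'=\alpha$, and the claim follows.
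By \eqref{triangle}, $P_k=s_k\circ j$ for some $s_k:\W_k\to M_k$.

Given $\xi\in\CH^c(U_{N,K},p)_\Q$, let $\xi^\varepsilon$ be its $(\varepsilon\times\varepsilon)$-part, and put
\[
\xi'=(s_p\otimes s_1)^*\xi^\varepsilon\in\CH^c(X_{N,K},p)_\Q .
\]
The restriction of $\xi'$ to $U_N$ is $(P_p\otimes P_1)^*\xi^\varepsilon$.
The kernel of $P_p\otimes P_1$ on $H_p^\circ\otimes H_1^\circ$ has weights greater than $w$, so $\pi^\circ$ kills it.
Hence $\reg_\pi(\xi')=\reg_{\pi^\circ}(\xi)$.
\end{proof}

\section{The main theorem}
The components of $X_{N,\Qb}$ are isomorphic to each other.
We denote one of them by $X_N^0$.
It is a smooth projective variety of dimension $p+3$ over $\Qb$.
Theorem \ref{mainintro} is contained in the following statement.

\begin{thm}\label{mainthm}
Let $B$ be $\CH^{p+2}(X_N^0,p)$ or $K_p(X_N^0)$, or the corresponding group over $\C$.
\begin{enumerate}
\item If $p=1$ and $N=13$, then $B_\tf/\ell$ is infinite for every prime $\ell$.
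\item Let $p\ge2$, let $\Sigma$ be a finite set of primes $\ge5$, and let $\delta>0$.
There is $N$ such that $B_\tf/\ell$ is infinite for all $\ell\in\Sigma$, and for all $\ell$ in a set of density greater than $1-\delta$.
\end{enumerate}
\end{thm}

We deduce it from a statement about regulators on the open varieties.
Consider the following property.
\[
(\mathbf R_{N,\ell}):\quad
\begin{aligned}
&\text{There are an admissible $V$ and an equivariant map $\pi^\circ:H_p^\circ\otimes H_1^\circ\to V$}\\
&\text{such that the $E$-span of $\reg_{\pi^\circ}(\CH^c(U_{N,K},p))$ has unbounded}\\
&\text{dimension as $K$ runs over number fields.}
\end{aligned}
\]

\begin{prop}\label{key}
\begin{enumerate}
\item If $p=1$, then $(\mathbf R_{13,\ell})$ holds for all $\ell$.
\item Let $p\ge2$, and let $F_1,F_2$ be imaginary quadratic fields with coprime discriminants.
Let $\Pi$ be the set of primes $\ell\ge5$ which split in both.
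\begin{enumerate}
\item There are $N_0$ and a cofinite subset $\Pi'\subset\Pi$ such that $(\mathbf R_{N,\ell})$ holds for all $\ell\in\Pi'$ and all multiples $N$ of $N_0$.
\item For each $\ell\in\Pi$, there is $N_0$ such that $(\mathbf R_{N,\ell})$ holds for all multiples $N$ of $N_0$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{key} $\Rightarrow$ Theorem \ref{mainthm}]
Suppose that $(\mathbf R_{N,\ell})$ holds.
By Proposition \ref{extension} and Corollary \ref{infinite}, the relevant group of $X_N$ is infinite modulo torsion and $\ell$.
This group is a finite sum of copies of $B$, so $B_\tf/\ell$ is infinite.
This proves (1).

For (2), choose $m$ with $(m+1)2^{-m}<\delta$, and $m$ imaginary quadratic fields with distinct prime discriminants.
The primes which split in at least two of these fields have density $1-(m+1)2^{-m}$.
Apply (2a) to each pair of these fields.
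By Dirichlet's theorem, each $\ell\in\Sigma$ splits in two imaginary quadratic fields with distinct prime discriminants, and we apply (2b) to those.
A common multiple $N$ of the finitely many integers $N_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corintro}]
The condition in (1) is necessary by Lemma \ref{finite}.
If $d\le p+2$, that lemma applies to every $c$.
The motivic spectral sequence then shows that $K_p(X;\Z/\ell)$ is finite, so the condition in (2) is necessary too.
Conversely, take $N$ as in Theorem \ref{mainthm} and put $X=X_{N}^0\times\P^{d-p-3}$.
By the projective bundle formula, $\CH^{p+2}(X_{N,\C}^0,p)$ is a direct summand of $\CH^c(X_\C,p)$ for $p+2\le c\le d-1$, and $K_p(X_{N,\C}^0)$ is a direct summand of $K_p(X_\C)$.
\end{proof}

\section{Case $p=1$}
In this section we prove Proposition \ref{key} (1).
Here $c=3$, $w=4$, $N=13$ and $U=U_N=\E\times\E$.
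The construction and the boundary computation follow \cite{Fla}, \cite{Mil} and \cite{Wes}.

\subsection{The representation}
The space $S_3(\Gamma_1(13))$ has dimension $8$, and there are no forms of weight $3$ and level $1$.
So there is a newform $f$ of weight $3$ and level $13$.
It does not have complex multiplication, because no discriminant of an imaginary quadratic field divides $13$.
Its Galois representation $V_f$ is a direct summand of $H_1\otimes E$.
The image of $G_\Q$ is Zariski dense in $\mathrm{GL}(V_f)$ by Ribet \cite{Rib}.
The Hodge--Tate decomposition of $V_f$ involves $\C_\ell$ and $\C_\ell(-2)$.
Therefore
\[
V=\ad^0(V_f)(-2)
\]
is admissible, where $\ad^0$ denotes the endomorphisms of trace zero.

Poincar\'e duality identifies $H_1\otimes H_1(2)$ with $\End(H_1)$.
We define $\pi^\circ$ as the twist by $-2$ of the composite
\[
H_1^\circ\otimes H_1^\circ(2)\longrightarrow\End(H_1)\longrightarrow\End(V_f)\longrightarrow\ad^0(V_f).
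\]
The first map is the projector $P_1\otimes P_1$ of Section 4, and the others are the natural projections.

\subsection{The cycles}
We use the standard models of $Y$, $\E$ and $U$ over $\Z[1/13]$.
Let $q\nmid13\ell$ be a prime.
Let $Y_0$ be the moduli scheme over $\Z[1/13]$ of elliptic curves $A$ with a full level $13$ structure and an isogeny $\phi:A\to A'$ of degree $q$.
Let $\E_0\to Y_0$ be the pull-back of $\E$.
Giving $A'$ the level structure induced by $\phi$, we obtain a finite morphism
\[
\iota:\E_0\longrightarrow U,\qquad P\longmapsto(P,\phi(P)).
\]
Regard the discriminant $\Delta$ as a section of the twelfth power of the Hodge bundle, and put $u=\phi^*\Delta(A')/\Delta(A)$.
This is a unit on $Y_0[1/q]$.
We define
\[
\xi_q=\iota_*(u)\in\CH^3(U_\Q,1).
\]
For a prime $q'\nmid13\ell$, let $\partial_{q'}:\CH^3(U_\Q,1)\to\CH^2(U_{\F_{q'}})$ be the boundary map.

\begin{lem}\label{boundary}
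We have $\partial_{q'}\xi_q=0$ for $q'\ne q$.
Up to sign, $\partial_q\xi_q$ is $12$ times the graph of the Frobenius endomorphism of $\E_{\F_q}$.
\end{lem}
\begin{proof}
The boundary at $q'$ is the push-forward of the part of the divisor of $u$ in characteristic $q'$.
This gives the first assertion.

By \cite{DR}, the fibre of $Y_0$ at $q$ is the union of two reduced copies of $Y_{\F_q}$.
On one copy $\phi$ is generically \'etale, so $u$ is generically a unit.
On the other copy $\phi$ is the relative Frobenius, and the dual isogeny $\hat\phi$ is generically \'etale.
Since $\hat\phi\phi=q$, the map $\phi^*$ on invariant differentials vanishes there to order one.
Hence $u$ vanishes to order $12$.
Over this copy, $\iota$ is the graph of Frobenius.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} (1)]
For $q'\nmid13\ell$, the variety $U$ has a smooth compactification over $\Z_{q'}$ with relative normal crossings boundary.
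So $H^4(U_\Qb,\Q_\ell)\simeq H^4(U_{\overline\F_{q'}},\Q_\ell)$, and the inertia group $I_{q'}$ acts trivially on $V$.
The cycle map commutes with localization.
Hence the restriction of $\reg_{\pi^\circ}(\xi_q)$ to
\[
H^1(I_{q'},V(3))=V(2)=\ad^0(V_f)
\]
is, up to sign, the image under $\pi^\circ$ of the cohomology class of $\partial_{q'}\xi_q$.

The class of the graph of Frobenius maps to the Frobenius element of $\End(H_1)$.
By Lemma \ref{boundary}, the above restriction is therefore zero for $q'\ne q$.
For $q'=q$ it is $\pm12$ times the trace-free part of the Frobenius at $q$ on $V_f$.
By the Chebotarev density theorem, this Frobenius is not a scalar for infinitely many $q$.
The regulators of the corresponding cycles $\xi_q$ are linearly independent over $E$.
\end{proof}

\section{Case $p\ge2$}
In this section we prove Proposition \ref{key} (2).
We assume $p\ge2$ and $\ell\ge5$.

\subsection{Rankin--Eisenstein classes}
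Let $f$ and $g$ be newforms of weights $p+2$ and $3$, and of coprime levels $N_f$ and $N_g$.
Put $N_0=N_fN_g$.
In the notation of \cite{KLZ}, put
\[
V_f=M(f)^*(-p-1),\qquad V_g=M(g)^*(-2),\qquad V=V_f\otimes_EV_g .
\]
Then $V(c)=M(f\otimes g)^*(-1)$, and there is a natural equivariant map
\[
\pi_1^\circ:H^1(Y_1(N_0)_\Qb,\Sc_p)\otimes H^1(Y_1(N_0)_\Qb,\Sc_1)\longrightarrow V.
\]
Let $U'$ be the analogue of $U_N$ formed with the universal curve over $Y_1(N_0)$.
Put $K_r=\Q(\mu_{\ell^r})$.
Let $\mathcal M_r\subset H^1(K_r,V(c))$ be the $E$-span of $\reg_{\pi_1^\circ}(\CH^c(U'_{K_r},p))$.
It is stable under $\Gal(K_r/\Q)$.

We say that a newform is \emph{good at $\ell$} if its level is prime to $\ell$, it is ordinary at $\ell$, its residual representation is irreducible, and the two characters in the restriction of that representation to $G_{\Q_\ell}$ are distinct.
For such a form, let $\alpha$ and $\beta$ be the unit root and the non-unit root of the Hecke polynomial at $\ell$.

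Let $\Gamma=\Gal(\Q(\mu_{\ell^\infty})/\Q)$ and $\Lambda=\O_E[[\Gamma]][1/\ell]$.
For a stable lattice $T\subset V$, the Iwasawa cohomology
\[
H^1_\Iw=\Bigl(\varprojlim_rH^1\bigl(\Z[\mu_{\ell^r},1/N_0\ell],T(c)\bigr)\Bigr)[1/\ell]
\]
is a finitely generated $\Lambda$-module.
We use the following known results.

\begin{thm}[Hida, Kings--Loeffler--Zerbes]\label{KLZthm}
Suppose that $f$ and $g$ are good at $\ell$.
There are $z=(z_r)_{r\ge1}\in H^1_\Iw$ and $L_\ell(f,g)\in\Lambda$ with the following properties.
\begin{enumerate}
\item $z_r\in\mathcal M_r$ for all $r\ge1$.
\item If $L_\ell(f,g)\ne0$, then $z$ is not killed by a non-zero-divisor of $\Lambda$.
\item The value of $L_\ell(f,g)$ at $s=p+1$ is a non-zero multiple of
\begin{equation}\label{euler}
\Bigl(1-\frac{\ell^{p}}{\alpha_f\alpha_g}\Bigr)
\Bigl(1-\frac{\ell^{p}}{\alpha_f\beta_g}\Bigr)
\Bigl(1-\frac{\beta_f\alpha_g}{\ell^{p+1}}\Bigr)
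\Bigl(1-\frac{\beta_f\beta_g}{\ell^{p+1}}\Bigr)
L(f,g,p+1),
\end{equation}
where $L(f,g,s)$ is the Rankin--Selberg $L$-function.
\end{enumerate}
\end{thm}

We indicate where these statements are found.
The element $z$ is the Beilinson--Flach class of \cite[Theorem A]{KLZ} for the Hida families through $f$ and $g$, specialized at $(f,g)$ and twisted by $j=1$.

Statement (1) is the case $(k,k',j)=(p,1,1)$ of the interpolation property in \cite[\S\S6, 8.1]{KLZ}; see \cite[\S3.5]{LZ} for a fixed pair of forms.
It expresses $z_r$ as an $E$-linear combination of Galois conjugates of the Rankin--Eisenstein class over $K_r$ of level $N_0\ell$.
That class is obtained from Beilinson's motivic Eisenstein class $\mathrm{Eis}^{p-1}$ by algebraic correspondences.
The passage from level $N_0\ell$ to level $N_0$ is an $E$-linear combination of degeneracy maps, which are algebraic as well.

Statement (2) follows from the explicit reciprocity law \cite[Theorem B]{KLZ}.
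It says that Perrin-Riou's logarithm, which is $\Lambda$-linear, sends the Beilinson--Flach class to $L_\ell(f,g)$ times a non-zero-divisor, up to a twist of the cyclotomic variable.
Statement (3) is Hida's interpolation formula \cite{Hid}, as recalled in \cite[\S2.7]{KLZ}, at the critical point $p+1$.

\begin{prop}\label{growth}
Suppose that $f$ and $g$ are good at $\ell$ and that $L(f,g,p+1)\ne0$.
Then $\dim_E\mathcal M_r\ge\ell^{r-1}-n$ for a constant $n$ independent of $r$.
\end{prop}
\begin{proof}
The four products of roots in \eqref{euler} have complex absolute value $\ell^{(p+3)/2}$.
So the third and fourth factors are non-zero, as $p>1$.
The first two factors can vanish only if $p=3$.
But $\alpha_f\alpha_g$ and $\alpha_f\beta_g$ have $\ell$-adic valuations $0$ and $2$, so neither is $\ell^3$.
Hence $L_\ell(f,g)\ne0$, and $z$ is not torsion by Theorem \ref{KLZthm} (2).

The ring $\Lambda$ is a finite product of copies of the principal ideal domain $\O_E[[x]][1/\ell]$.
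Since $H^1_\Iw$ is finitely generated, there are a factor $\Lambda_0$ and a $\Lambda$-linear map $\varphi:H^1_\Iw\to\Lambda_0$ with $\varphi(z)\ne0$.
The dimension $n$ of $\Lambda_0/(\varphi(z))$ is finite by the Weierstrass preparation theorem.

Let $\gamma_r$ be a topological generator of $\Gal(\Q(\mu_{\ell^\infty})/K_r)$, and put $\omega_r=\gamma_r-1$.
By Shapiro's lemma and the long exact sequence for multiplication by $\omega_r$, the map
\[
H^1_\Iw/\omega_r\longrightarrow H^1(K_r,V(c))
\]
is injective.
It sends the image of $\Lambda z$ into $\mathcal M_r$, by Theorem \ref{KLZthm} (1).
On the other hand, $\varphi$ maps that image onto the ideal of $\Lambda_0/\omega_r$ generated by $\varphi(z)$.
This ideal has codimension at most $n$, and $\Lambda_0/\omega_r$ has dimension $\ell^{r-1}$.
\end{proof}

\subsection{The choice of modular forms}
Let $F_1$, $F_2$ and $\Pi$ be as in Proposition \ref{key} (2).
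A Hecke character $\psi$ of $F_i$ of infinity type $(k+1,0)$ defines a newform $\vartheta(\psi)$ of weight $k+2$.
Its level is the absolute value of the discriminant of $F_i$ times the norm of the conductor of $\psi$.
Such characters exist with conductor prime to any given integer.

Suppose that $\ell$ splits in $F_i$ and is prime to the conductor.
Then $\vartheta(\psi)$ is ordinary at $\ell$.
Its Galois representation is induced from a character $\chi$ of $G_{F_i}$, and restricts to $\chi\oplus\chi'$ on $G_{\Q_\ell}$, where $\chi'$ is the conjugate character.
If $\chi$ and $\chi'$ are distinct on $G_{\Q_\ell}$ modulo the maximal ideal, the residual representation is irreducible, so $\vartheta(\psi)$ is good at $\ell$.
On inertia their ratio is the cyclotomic character to the power $\pm(k+1)$.
Hence
\begin{equation}\label{goodness}
\vartheta(\psi)\text{ is good at $\ell$ whenever }(\ell-1)\nmid(k+1).
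\end{equation}

\begin{lem}\label{forms}
There are newforms $f$ and $g$ of weights $p+2$ and $3$, of coprime levels, with complex multiplication by $F_1$ and $F_2$, such that $L(f,g,p+1)\ne0$.
They are good at all but finitely many $\ell\in\Pi$.
Given $\ell\in\Pi$, they can be chosen to be good at $\ell$.
\end{lem}
\begin{proof}
Choose $f=\vartheta(\psi_1)$ of weight $p+2$, with level prime to the discriminant of $F_2$.
If $\ell$ is given, we also take the level prime to $\ell$.
In that case, weak approximation gives a quadratic character $\eta$ of $F_1$ which is unramified above $\ell$ and above the discriminant of $F_2$, and takes opposite values at the two primes above $\ell$.
Replacing $\psi_1$ by $\psi_1\eta$ multiplies $\chi/\chi'$ on $G_{\Q_\ell}$ by the unramified quadratic character.
So one of $\vartheta(\psi_1)$ and $\vartheta(\psi_1\eta)$ is good at $\ell$, and we call it $f$.

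Let $S$ be the set of primes of $F_2$ dividing $N_f$, together with those above $\ell$ if $\ell$ is given.
Choose a Hecke character $\psi_2$ of $F_2$ of infinity type $(2,0)$, unramified at $S$.
Since $F_1\ne F_2$, the base change of $f$ to $F_2$ is cuspidal.
Let $\varpi$ be its twist by $\psi_2$.

Rohrlich \cite{Roh} proved the following: given a cuspidal representation of $\mathrm{GL}_2$ over a number field, a complex number $s_0$ and a finite set $S$ of primes, there is a ray class character $\kappa$, unramified at $S$, such that the twist of the $L$-function by $\kappa$ does not vanish at $s_0$.
We apply this to $\varpi$, with $s_0$ corresponding to $s=p+1$, and put $g=\vartheta(\psi_2\kappa)$.
The levels of $f$ and $g$ are coprime.
So $L(f,g,s)$ is the $L$-function of $\varpi\otimes\kappa$, in the arithmetic normalization, and $L(f,g,p+1)\ne0$.

By \eqref{goodness}, $g$ is good at every $\ell\in\Pi$ prime to its level, and so is $f$ if moreover $\ell>p+2$.
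\end{proof}

\begin{proof}[Proof of Proposition \ref{key} (2)]
Take $f$ and $g$ as in Lemma \ref{forms}, and let $\ell\in\Pi$ be a prime at which both are good.
The representation $V=V_f\otimes V_g$ is pure of weight $w$, and is induced from a character of the biquadratic field $F_1F_2$.
The prime $\ell$ splits completely in this field.
The restrictions of the four conjugate characters to $G_{\Q_\ell}$ have Hodge--Tate types
\[
\C_\ell,\qquad\C_\ell(-2),\qquad\C_\ell(-p-1),\qquad\C_\ell(-p-3).
\]
These are distinct because $p\ge2$.
By Mackey's criterion, $V$ is irreducible.
Hence $V$ is admissible.

Let $N$ be a multiple of $N_0=N_fN_g$.
Define $\pi^\circ$ as the trace along the finite \'etale map $Y(N)\to Y_1(N_0)$ in both factors, followed by $\pi_1^\circ$.
Pulling a cycle back from $U'$ to $U_N$ multiplies its regulator by the square of the degree of that map.
So the $E$-span of $\reg_{\pi^\circ}(\CH^c(U_{N,K_r},p))$ contains $\mathcal M_r$.
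By Proposition \ref{growth}, $(\mathbf R_{N,\ell})$ holds.
The two assertions on goodness in Lemma \ref{forms} now give (a) and (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} T. Alexandrou and L. Zhou, \emph{Torsion higher Chow cycles modulo $\ell$}, arXiv:2503.20004.
\bibitem{BE} S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996).
\bibitem{BC} F. Brunault and M. Chida, \emph{Regulators for Rankin--Selberg products of modular forms}, Ann. Math. Qu\'e. 40 (2016).
\bibitem{Del} P. Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp. 355 (1969).
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{FKW} B. Farb, M. Kisin and J. Wolfson, \emph{Essential dimension via prismatic cohomology}, Duke Math. J. 173 (2024).
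\bibitem{Fla} M. Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. 109 (1992).
\bibitem{GL} T. Geisser and M. Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. 530 (2001).
\bibitem{Hid} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II}, Ann. Inst. Fourier 38 (1988).
\bibitem{Jan} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. 280 (1988).
\bibitem{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. 5 (2017); arXiv:1503.02888.
\bibitem{LLZ} A. Lei, D. Loeffler and S. L. Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. 180 (2014).
\bibitem{LZ} D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes in Coleman families}, Res. Math. Sci. 3 (2016); arXiv:1506.06703.
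\bibitem{Mil} S. Mildenhall, \emph{Cycles in a product of elliptic curves, and a group analogous to the class group}, Duke Math. J. 67 (1992).
\bibitem{Rib} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.
\bibitem{Roh} D. Rohrlich, \emph{Nonvanishing of $L$-functions for $\mathrm{GL}(2)$}, Invent. Math. 97 (1989).
\bibitem{RS} A. Rosenschon and V. Srinivas, \emph{The Griffiths group of the generic abelian $3$-fold}, in Cycles, motives and Shimura varieties, Tata Inst. Fund. Res., 2010.
\bibitem{Sca} F. Scavia, \emph{Varieties over $\Qb$ with infinite Chow groups modulo almost all primes}, arXiv:2307.05729.
\bibitem{Sch02} C. Schoen, \emph{Complex varieties for which the Chow group mod $n$ is not finite}, J. Algebraic Geom. 11 (2002).
\bibitem{Sch90} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).
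\bibitem{Sz1} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem{Sz2} P. Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, Int. Press, 2013.
\bibitem{Tot} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. 183 (2016).
\bibitem{Wes} T. Weston, \emph{Algebraic cycles, modular forms and Euler systems}, J. Reine Angew. Math. 543 (2002).
\bibitem{Wil} J. Wildeshaus, \emph{Chow motives without projectivity}, Compos. Math. 145 (2009).
\end{thebibliography}

\end{document}
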